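\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qstn}[thm]{Open Problem}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Interlacing Minors and Total Nonnegativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, by the location of roots, the polynomial matrices whose block-Toeplitz matrix is totally nonnegative. These are the weight matrices of cylindrical networks. For a nonsingular square matrix with nonzero entries, the condition is that, after a change of sign in the variable, the minors have nonnegative coefficients and real roots, and any two that differ in one row or column interlace. For arbitrary shape and rank, the same must hold for the linear relations among the rows and among the columns. The number of conditions does not depend on the degree. This solves a problem of Angarone, and extends the polynomial Aissen-Schoenberg-Whitney theorem and the Hurwitz matrix criterion for interlacing to matrices of every size.
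\end{abstract}

\maketitle

\section{Introduction}

Let $M=\sum_e A_et^e$ be an $n\times m$ matrix over the ring $R=\mathbb{R}[t,t^{-1}]$. Its \textit{unfolding} is the doubly infinite block-Toeplitz matrix
\[\widehat M=\begin{bmatrix}
\ddots&\vdots&\vdots&\vdots&\\
\cdots&A_0&A_1&A_2&\cdots\\
\cdots&A_{-1}&A_0&A_1&\cdots\\
&\vdots&\vdots&\vdots&\ddots
\end{bmatrix},\]
and $M$ is \textit{totally nonnegative} (TN) if $\widehat M$ has no negative minor. By theorems of Lam and Pylyavskyy \cite{LP} and of Angarone \cite{Ang}, the TN matrices are exactly the weight matrices of cylindrical networks with nonnegative edge weights, where $t$ records winding number.

For the smallest shapes, total nonnegativity is a statement about roots. Let $\cP\subseteq R$ consist of the products $at^e\prod_i(t+\theta_i)$ with $a\geq0$, $e\in\Z$, and $\theta_i>0$. For $p,q\in\cP$, write $p\preceq q$ if one of them is zero or if their roots weakly alternate, with $q$ having the largest. A $1\times1$ matrix is TN if and only if its entry lies in $\cP$ \cite{ASW}. A column $(p,q)^\top$, whose unfolding is a Hurwitz matrix, is TN if and only if $p\preceq q$ \cite{HT}. Angarone showed that interlacing of the entries is necessary but not sufficient for larger shapes, and asked for necessary and sufficient conditions \cite[Open Problem~4.7]{Ang}.

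Our answer uses all the minors of $M$. Put $\eps_k=(-1)^{k-1}$. For $k$-subsets $I\subseteq[n]$ and $J\subseteq[m]$, let $D_{I,J}=\det M[I,J]$, and define the \textit{twisted minor}
\[\Delta_{I,J}(t)=D_{I,J}(\eps_kt).\]
We abbreviate $S\cup\{a\}$ to $Sa$. Say that $M$ has \textit{interlacing minors} if every $\Delta_{I,J}$ lies in $\cP$ and
\[\Delta_{Sa,J}\preceq\Delta_{Sb,J},\qquad \Delta_{I,Sb}\preceq\Delta_{I,Sa}\qquad\text{whenever }a<b\text{ lie outside }S.\]
Zero rows and columns do not affect total nonnegativity, so we may discard them. We then say that $M$ has \textit{staircase support} if the nonzero entries in row $i$ of $\widehat M$ fill an interval whose two endpoints weakly increase with $i$.

\begin{thm}\label{thm:square}
Let $M$ be an $n\times m$ matrix over $R$ with no zero row or column, of rank at least $\max(n,m)-1$. Then $M$ is TN if and only if it has interlacing minors and staircase support.
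\end{thm}

The support condition only serves to exclude matrices such as $\operatorname{diag}(1,t^2)$. It can be omitted when $M$ has no zero entries.

In lower rank, the minors of $M$ no longer suffice, and the missing conditions come from linear relations. Let $\K=\mathbb{R}(t)$. Call a $k$-dimensional subspace of $\K^n$ \textit{interlacing} if its Pl\"ucker coordinates $p_I$ can be scaled so that every $p_I(\eps_kt)$ lies in $\cP$ and $p_{Sa}(\eps_kt)\preceq p_{Sb}(\eps_kt)$ for $a<b$. A linear relation $(\kappa_i)$ among finitely many rows of $\widehat M$ folds to a row vector with entries $\sum_e\kappa_{i+en}t^e$, which annihilates $M$. Let $V_N(M)\subseteq\K^n$ be the common kernel of the folded relations among rows $1,\ldots,N$. As $N$ grows, these subspaces descend from $\K^n$ to the column space of $M$, losing at most one dimension at a time. Finally, put $M^*=M^\top(1/t)$.

\begin{thm}\label{thm:main}
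Let $M$ be any matrix over $R$ with no zero row or column. Then $M$ is TN if and only if it has interlacing minors and staircase support, and the subspaces $V_N(M)$ and $V_N(M^*)$ are all interlacing.
\end{thm}

If $M$ has rank $r$, there are only $n-r+1$ distinct subspaces $V_N(M)$. The number of interlacing conditions is therefore bounded in terms of $n$ and $m$, whatever the degree of $M$.

The necessity of these conditions follows fairly directly from the factorization results of \cite{LP,Ang}, and it is close in spirit to the Harnack property of dimer spectral curves \cite{KOS}. The main work is sufficiency. Even for a single column, whose unfolding is a generalized Hurwitz matrix, we know of no earlier characterization by roots once $n\geq3$. In that case Goodman and Sun \cite{GS} gave a test by determinants whose number and size grow with the degree, and Holtz, Khrushchev, and Kushel \cite{HKK} found a necessary condition on roots. Athanasiadis and Wagner \cite{AW} call TN matrices \textit{fully interlacing}. They showed that, already for three polynomials, this is stronger than pairwise interlacing.

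The proof rests on one observation: minors of consecutive sizes have their roots on opposite half-lines. Through the Pl\"ucker relations, the minors of sizes $k-1$ and $k+1$ then prevent the roots of adjacent $k\times k$ minors from colliding. This lets us remove elementary factors from $M$ continuously without losing interlacing.

Section~\ref{sec:background} collects conventions and known results. Section~\ref{sec:redux} reduces both theorems to three propositions. Section~\ref{sec:eg} illustrates the central one, and Sections~\ref{sec:tools} through~\ref{sec:necessity} prove them. Section~\ref{sec:apps} works out the smallest new cases and poses an open problem.

\section{Background}\label{sec:background}

\subsection{Periodic Totally Nonnegative Matrices}

Extend the entries of $M$ to all $i,j\in\Z$ by the rules
\[M_{i+n,j}=tM_{i,j},\qquad M_{i,j+m}=t^{-1}M_{i,j}.\]
The entry $x_{i,j}$ of $\widehat M$ is the constant term of $M_{i,j}$. Unfolding is multiplicative, so products of TN matrices are TN, as are submatrices. The \textit{size} of $M$ is the total number of nonzero coefficients in its $nm$ entries.

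We use three symmetries, each of which preserves size and total nonnegativity.
\begin{itemize}
\item A \textit{rotation} replaces $M$ by $(M_{i+a,j+b})_{i\in[n],j\in[m]}$, and translates $\widehat M$.
\item The \textit{transpose} $M^*$ has unfolding $\widehat M^\top$.
\item The \textit{half-turn} $(M_{n+1-i,m+1-j}(1/t))$ reverses the rows and the columns of $\widehat M$.
\end{itemize}

Suppose $M$ has no zero row. Let $\ell(i)$ and $\rho(i)$ be the columns of the first and last nonzero entries in row $i$ of $\widehat M$. If $M$ is TN, its $2\times2$ minors force $\ell$ to be weakly increasing. If $\ell$ is strictly increasing, the rows of $\widehat M$ are linearly independent, and hence so are those of $M$.

\begin{dfn}\label{dfn:corner}
Suppose $\ell$ is weakly increasing. Following \cite{Ang}, we say that $M$ has a \textit{special corner} in row $i$ if $\ell(i-1)=\ell(i)<\ell(i+1)$. Such a row exists unless $\ell$ is strictly increasing.

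After a rotation, the corner is in \textit{standard position}: $i=2$ and $\ell(2)=1$. The entries of $M$ are then polynomials, and $M_{a,1}(0)$ is nonzero for $a=1,2$ and zero for $3\leq a\leq n$. To \textit{eliminate} the corner is to subtract $c$ times row $1$ from row $2$, where $c=M_{2,1}(0)/M_{1,1}(0)$.
\end{dfn}

The next two results are needed only for necessity. The second is the finitely supported case of Lam and Pylyavskyy's factorization theorem for matrices of finite type.

\begin{thm}[{\cite[Proposition~3.7]{Ang}}]\label{thm:elim}
Eliminating a special corner of a TN matrix gives a TN matrix.
\end{thm}

\begin{thm}[{\cite[Section~5]{LP}}]\label{thm:LP}
A square TN matrix over $R$ with nonzero determinant is a product of matrices whose unfoldings are nonnegative and supported on two adjacent diagonals.
\end{thm}

\subsection{Interlacing Polynomials}

Write $\ord p$ and $\deg p$ for the lowest and highest exponents in $p\in R$, with $\ord0=\infty$. If $p\in\cP$, every coefficient between these exponents is positive.

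For nonzero $p,q\in\cP$, the precise meaning of $p\preceq q$ is as follows. Multiply both by a common power of $t$ to obtain polynomials. Then the roots $\chi_i$ of $q$ and $\psi_i$ of $p$ can be listed as $\chi_1\geq\psi_1\geq\chi_2\geq\psi_2\geq\cdots$. It is classical that this holds exactly when $q/p$ maps the upper half-plane into its closure; see \cite{HT}.

\begin{lem}\label{lem:facts}
Interlacing has the following properties.
\begin{enumerate}
\item[(a)] Let $0\neq p\in\cP$ and $q\in R$. Then $q\in\cP$ and $p\preceq q$ if and only if
\[\frac qp=\alpha+\beta t+\sum_i\frac{\gamma_it}{t+\theta_i}\qquad\text{with }\alpha,\beta,\gamma_i\geq0\text{ and }\theta_i>0.\]
If also $q\neq0$, then $\ord q-\ord p$ and $\deg q-\deg p$ lie in $\{0,1\}$.
\item[(b)] The statements $p\preceq q$, $q\preceq tp$, and $q(1/t)\preceq p(1/t)$ are equivalent. They are unaffected by a common nonzero factor from $\cP$.
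\item[(c)] Membership in $\cP$ and the relation $\preceq$ pass to limits with bounded exponents.
\item[(d)] Let nonzero $p_s,q_s\in\cP$ depend continuously on $s$ in an interval, with constant orders and degrees and with no common nonzero root. If $p_s\preceq q_s$ for one $s$, then $p_s\preceq q_s$ for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
A real rational function preserving the upper half-plane is a nondecreasing linear function plus simple real poles with negative residues. If it is positive on $(0,\infty)$, it has no pole in $[0,\infty)$, so it has the form in (a). Conversely, a nonzero function of that form maps the upper half-plane into its closure, is positive on $(0,\infty)$, and vanishes only in $(-\infty,0]$. Part (b) follows from (a), and (c) follows from Hurwitz's theorem on limits of analytic functions. In (d), the nonzero roots move continuously in $(-\infty,0)$, and a root of $p_s$ never meets a root of $q_s$.
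\end{proof}

\subsection{Pl\"ucker Vectors}

A subspace of $\K^n$ has Pl\"ucker vectors with coordinates in $R$. Such a vector is \textit{primitive} if its coordinates have no common nonzero root. For $k$ independent columns $J$ of $M$, the minors $(D_{I,J})_I$ form a Pl\"ucker vector of their span.

\begin{dfn}
A Pl\"ucker vector $p$ of a $k$-dimensional subspace is \textit{positive} if $p_I(\eps_kt)\in\cP$ for all $I$. It is \textit{interlacing} if, in addition, $p_{Sa}(\eps_kt)\preceq p_{Sb}(\eps_kt)$ for $a<b$.
\end{dfn}

Both properties survive division by the greatest common divisor of the coordinates, suitably scaled. The subspaces $0$ and $\K^n$ are interlacing.

\begin{rmk}\label{rmk:halflines}
A nonzero coordinate of a positive vector is positive where $\eps_kt>0$, and its nonzero roots satisfy $\eps_kt<0$. These half-lines are exchanged when $k$ changes by one. For example, suppose all twisted minors of $M$ lie in $\cP$, and $J$ is an independent set of fewer than $\operatorname{rank}M$ columns. Then $(D_{I,J})_I$ is primitive, since a common factor would divide a nonzero minor of the next size.
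\end{rmk}

Let $U\subseteq V$ have dimensions $k-1$ and $k$, with Pl\"ucker vectors $u$ and $p$. If $p_I\neq0$, then some $u_{I\setminus i}$ is nonzero. If $u_S\neq0$, then some $p_{Si}$ is nonzero. For $|T|=k-2$ and $a<b<d$ outside $T$, we have the three-term relation
\begin{equation}\label{eq:three}
u_{Ta}\,p_{Tbd}-u_{Tb}\,p_{Tad}+u_{Td}\,p_{Tab}=0.
\end{equation}

\begin{rmk}\label{rmk:sym}
Rotating the rows by one step moves row $1$ to the bottom and multiplies it by $t$. This multiplies each twisted minor involving that row by $t$, which is the reason for the sign $\eps_k$. By Lemma~\ref{lem:facts}(b), rotations therefore preserve interlacing of minors and of subspaces. So do half-turns. Likewise, $M$ has interlacing minors if and only if $M^*$ does.
\end{rmk}

\section{Main Result}\label{sec:main}

\subsection{Reduction to Corners and Bands}\label{sec:redux}

The induction runs over a class of matrices in which the subspaces $V_N$ are replaced by arbitrary chains.

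\begin{dfn}
A subspace of $\K^n$ is \textit{extendable} if it is the smallest member of a chain of interlacing subspaces which ends at $\K^n$ and whose dimensions increase by one at each step. A matrix $M$ with no zero row or column is \textit{admissible} if it has interlacing minors and staircase support, and the column spaces of $M$ and $M^*$ are extendable.
\end{dfn}

Admissibility is preserved by all three symmetries. The column space of a matrix with interlacing minors is interlacing, so it is extendable whenever its codimension is at most one.

\begin{prp}\label{prp:corner}
Suppose $M$ is admissible and has a special corner. Eliminate the corner, and delete the resulting row if it is zero. The new matrix is admissible and has smaller size.
\end{prp}

Call an $n\times n$ matrix \textit{$d$-banded} if $x_{i,j}\neq0$ exactly when $0\leq j-i\leq d$.

\begin{prp}\label{prp:band}
Suppose $M$ is admissible and $d$-banded, and every admissible matrix of smaller size is TN. Then $M$ is TN.
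\end{prp}

\begin{prp}\label{prp:nec}
If $M$ is TN, then it has interlacing minors and every $V_N(M)$ is interlacing. If it has no zero row or column, it also has staircase support.
\end{prp}

\begin{proof}[Proof of Theorems~\ref{thm:square} and~\ref{thm:main}, given the propositions]
Necessity is Proposition~\ref{prp:nec} for $M$ and $M^*$. The conditions in either theorem imply that $M$ is admissible. We show by induction on size that admissible matrices are TN.

\textbf{Case I:} One of $M$, $M^*$, and the half-turn of $M$ has a special corner. By symmetry, assume it is $M$. The matrix given by Proposition~\ref{prp:corner} is TN by induction. We recover $M$ by inserting a zero row, if one was deleted, and adding a positive multiple of a row to the next. Both operations preserve total nonnegativity.

\textbf{Case II:} None of the three has a special corner. Then $\ell$ and $\rho$ are strictly increasing. Since $\ell(i+n)=\ell(i)+m$, we have $m\geq n$, and the same argument for $M^*$ gives $n\geq m$. Thus $\ell$ and $\rho$ increase in steps of one. After a rotation $M$ is $d$-banded, and Proposition~\ref{prp:band} applies.
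\end{proof}

\subsection{An Example of Proposition~\ref{prp:corner}}\label{sec:eg}

Consider the column with entries
\[p_1=8+3t,\qquad p_2=(2+t)(4+t),\qquad p_3=(1+t)(3+t).\]
These satisfy $p_i\preceq p_j$ for $i<j$. The first relation among the rows $p_1,p_2,p_3,tp_1,\ldots$ of the unfolding is
\[(2-t)\,p_1-5\,p_2+8\,p_3=0.\]
Its kernel has Pl\"ucker vector $(w_{12},w_{13},w_{23})=(8,5,2-t)$. Twisting gives $(8,5,2+t)$, so the kernel is interlacing and the column is admissible.

There is a special corner in row $3$, with $c=3/8$. We eliminate it gradually, replacing $p_3$ by $q_s=p_3-sp_2$ for $0\leq s\leq3/8$. Lemma~\ref{lem:facts}(a) gives $p_2\preceq q_s$ at once. The relation $p_1\preceq q_s$ is less clear, since a root of $q_s$ might cross the root of $p_1$. However,
\[(2-t)\,p_1-(5-8s)\,p_2+8\,q_s=0,\]
so a crossing can occur only when the coordinate $w_{13}=5-8s$ vanishes. This happens at $s=5/8$, after the elimination is over.

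The general proof has the same two parts. Lemma~\ref{lem:collision} shows that collisions are controlled by the neighboring dimensions. Lemma~\ref{lem:corner} generalizes the inequality $5/8\geq3/8$.

\subsection{Collisions and Supports}\label{sec:tools}

\begin{lem}\label{lem:collision}
Let $U\subseteq V\subseteq W$ have dimensions $k-1,k,k+1$ and positive Pl\"ucker vectors $u,p,w$, with $p$ primitive. Let $|S|=k-1$, let $a,b\notin S$ be distinct, and suppose $p_{Sa}\neq0$.
\begin{enumerate}
\item[(a)] If $u_S\,w_{Sab}\neq0$, then $p_{Sa}$ and $p_{Sb}$ have no common nonzero root.
\item[(b)] If $u_S\,w_{Sab}=0$, then $p_{Sb}/p_{Sa}$ is zero or a monomial.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\theta$ be a nonzero root of $p_{Sa}$. By Remark~\ref{rmk:halflines}, $u_S(\theta)$ and $w_{Sab}(\theta)$ are nonzero. Since $p$ is primitive, $u(\theta),p(\theta),w(\theta)$ are all nonzero, so they represent nested subspaces of $\mathbb{R}^n$. The coordinate functions indexed by $S$ are independent on the smallest of these. Those indexed by $Sab$ span the dual of the largest. Hence $Sa$ or $Sb$ indexes a basis for the dual of the middle one, and so $p_{Sb}(\theta)\neq0$.

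(b) If $u_S=0$, then $u_{Ta}\neq0$ for some $T\subseteq S$ with $|T|=k-2$. Equation~\eqref{eq:three} gives $p_{Sb}/p_{Sa}=\pm u_{Tb}/u_{Ta}$. If $w_{Sab}=0$, then $w_{Sad}\neq0$ for some $d\neq b$, and Equation~\eqref{eq:three} for $V\subseteq W$ gives $p_{Sb}/p_{Sa}=\pm w_{Sbd}/w_{Sad}$. In either case, if the ratio is not zero, its nonzero roots and poles lie on both half-lines at once. So it has none.
\end{proof}

\begin{lem}\label{lem:support}
Suppose $M$ has interlacing minors and no zero row or column.
\begin{enumerate}
\item[(a)] We have $x_{i,j}\neq0$ whenever $\ell(i)\leq j\leq\rho(i)$.
\item[(b)] If $\ell(i+1)<\ell(i)$, then $M$ has a zero entry and $\rho(i+1)<\ell(i+1)+m\leq\ell(i)$.
\item[(c)] If $\ell$ is weakly increasing, then $M$ has staircase support. In particular, this holds if $M$ has no zero entries.
\end{enumerate}
\end{lem}

\begin{proof}
We make three observations about the entries $M_{i,j}$ with $i,j\in\Z$.
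\begin{enumerate}
\item[(i)] Among nonzero entries, $\ord$ and $\deg$ weakly increase down a column and weakly decrease along a row. This is Lemma~\ref{lem:facts}(a), applied to rotations of $M$.
\item[(ii)] If $M_{i,j}=0$, then all nonzero entries $M_{i,j'}$ and $M_{i',j}$ are monomials. Indeed, their product is a $2\times2$ minor up to a unit, so Remark~\ref{rmk:halflines} applies.
\item[(iii)] If $M_{i,j}$ is a nonzero constant, then $x_{i,j'}=0$ for $|j'-j|\geq m$. This follows from (i), since $M_{i,j\pm m}=t^{\mp1}M_{i,j}$.
\end{enumerate}

(a) Suppose $x_{i,j}=0$, where $j'=\ell(i)<j<\rho(i)=j''$. If $M_{i,j}\neq0$, then (i) gives $\ord M_{i,j}\leq0\leq\deg M_{i,j}$, contradicting $x_{i,j}=0$. So $M_{i,j}=0$. By (ii) and (iii), $M_{i,j'}$ and $M_{i,j''}$ are positive constants and $j''-j'<m$. Choose $i'$ with $i<i'<i+n$ and $M_{i',j}\neq0$. In rows $i,i'$, the twisted minors on columns $j',j$ and on columns $j,j''$ are
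\[M_{i,j'}M_{i',j}(-t)\qquad\text{and}\qquad-M_{i,j''}M_{i',j}(-t).\]
They cannot both lie in $\cP$.

(b) Let $j=\ell(i+1)$ and $j'=\ell(i)$. As before, (i) forces $M_{i,j}=0$, so $M_{i,j'}$ and $M_{i+1,j}$ are positive constants. If $j'<j+m$, the minor on rows $i,i+1$ and columns $j,j'$ is a negative constant. Hence $j+m\leq j'$. Finally, $\rho(i+1)<j+m$ by (iii).

(c) If $\rho(i+1)<\rho(i)$, then (b) applied to the half-turn gives $\rho(i+1)<\ell(i)$, so $\ell$ is not weakly increasing. Now use (a).
\end{proof}

\subsection{The Proof of Proposition~\ref{prp:corner}}

In this section $M$ is admissible of rank $r$, and has a special corner in standard position with constant $c>0$. Fix a chain $C_r\subseteq\cdots\subseteq C_n=\K^n$ of interlacing subspaces, where $C_r$ is the column space and $\dim C_k=k$.

Let $\mathcal{F}$ be the family consisting of the vectors $(D_{I,J})_I$ for all independent column sets $J$, together with an interlacing Pl\"ucker vector of each $C_k$ with $k>r$. Subtracting $s$ times row $1$ from row $2$ changes a vector $p\in\mathcal{F}$ only by
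\begin{equation}\label{eq:change}
p_{2S}\longmapsto p_{2S}-s\,p_{1S},\qquad S\subseteq\{3,\ldots,n\}.
\end{equation}
When $p_{1S}\neq0$, the ratio $p_{2S}/p_{1S}$ is regular at $0$ by Lemma~\ref{lem:facts}(a). We must bound its value there, and we begin by comparing consecutive dimensions.

\begin{lem}\label{lem:descent}
Let $U\subseteq V$ have dimensions $k-1$ and $k$, with interlacing Pl\"ucker vectors $u$ and $p$. Suppose $S\subseteq\{3,\ldots,n\}$ and $p_{1S}\neq0$. Let $a\in S$ and $T=S\setminus a$.
\begin{enumerate}
\item[(a)] If $\ord u_{1T}<\ord u_S$, then $(p_{2S}/p_{1S})(0)\geq(u_{2T}/u_{1T})(0)$.
\item[(b)] If $\ord u_{2T}<\ord u_S$, then $\ord u_{1T}<\ord u_S$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation~\eqref{eq:three} reads $u_{1T}p_{2S}-u_{2T}p_{1S}+u_Sp_{12T}=0$.

(a) We have
\[\frac{p_{2S}}{p_{1S}}-\frac{u_{2T}}{u_{1T}}=-\frac{u_S}{u_{1T}}\cdot\frac{p_{12T}}{p_{1S}}.\]
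Let $t\to0$ with $\eps_kt>0$. The last factor is nonnegative. If $u_S\neq0$, then $u_S/u_{1T}$ has order exactly $1$ by Lemma~\ref{lem:facts}(a). It is positive where $\eps_kt<0$, so it is negative for our $t$. Thus the right side is nonnegative.

(b) If $u_{1T}\neq0$, interlacing gives $\ord u_{1T}\leq\ord u_{2T}$. Suppose $u_{1T}=0$. Then $u_Sp_{12T}=u_{2T}p_{1S}\neq0$, so $u_S/u_{2T}=p_{1S}/p_{12T}$. This function is positive on both half-lines, so its order is even. By interlacing its order is $0$ or $1$. Hence it is $0$, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{lem:corner}
If $p\in\mathcal{F}$, $S\subseteq\{3,\ldots,n\}$, and $p_{1S}\neq0$, then $(p_{2S}/p_{1S})(0)\geq c$.
\end{lem}

\begin{proof}
We use induction on $k=|S|+1$. For $a\in S$, write $T_a=S\setminus a$.

\textbf{Case I:} $p=(D_{I,J})_I$, and $\ord D_{1T_a,J\setminus j}<\ord D_{S,J\setminus j}$ for some $a\in S$ and $j\in J$. Apply Lemma~\ref{lem:descent}(a) to the spans of the columns $J\setminus j$ and $J$, and then the induction hypothesis.

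\textbf{Case II:} $p=(D_{I,J})_I$, and no such $a$ and $j$ exist. This includes $k=1$. By Lemma~\ref{lem:descent}(b),
\begin{equation}\label{eq:orders}
\ord D_{iT_a,J\setminus j}\geq\ord D_{S,J\setminus j}\qquad\text{for }i=1,2,\ a\in S,\ j\in J.
\end{equation}
Take $j=1$ if $1\in J$. Otherwise, choose $j\in J$ to minimize $\ord D_{S,J\setminus j}$. Put $J_0=J\setminus j$ and $J'=\{1\}\cup J_0$. Expansion along column $1$ gives
\[D_{iS,J'}=M_{i,1}D_{S,J_0}+\sum_{a\in S}\pm M_{a,1}D_{iT_a,J_0}\qquad\text{for }i=1,2.\]
We claim that $D_{S,J_0}\neq0$. If $1\in J$, this follows from the expansion and \eqref{eq:orders}, since $D_{1S,J}\neq0$. If $1\notin J$, it follows by expanding $D_{1S,J}$ along row $1$. Since $M_{a,1}(0)=0$ for $a\in S$, we obtain
\[D_{iS,J'}=D_{S,J_0}\bigl(M_{i,1}(0)+O(t)\bigr).\]
Thus $(D_{2S,J'}/D_{1S,J'})(0)=c$, and we are done if $1\in J$.

Suppose $1\notin J$. Expansion along row $1$ gives $\ord D_{1S,J}\geq\ord D_{S,J_0}=\ord D_{1S,J'}$. The relation $\Delta_{1S,J}\preceq\Delta_{1S,J'}$ gives the reverse inequality. The two orders are therefore equal, so $D_{1S,J}D_{1S,J'}>0$ for small $t$ of either sign. By the Desnanot-Jacobi identity,
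\[\frac{D_{2S,J}}{D_{1S,J}}-\frac{D_{2S,J'}}{D_{1S,J'}}=\frac{D_{S,J_0}\;D_{12S,\{1\}\cup J}}{D_{1S,J}\;D_{1S,J'}}.\]
The minors in the numerator on the right have sizes $k-1$ and $k+1$, so they are nonnegative where $\eps_kt<0$. Let $t\to0$ on that half-line.

\textbf{Case III:} $p$ represents $C_k$ with $k>r$. Let $u\in\mathcal{F}$ represent $C_{k-1}$. This subspace contains the first column of $M$, so
\[M_{1,1}u_S=\sum_{a\in S}\pm M_{a,1}u_{1T_a}.\]
If $u_S\neq0$, it follows that $\ord u_{1T_a}<\ord u_S$ for some $a$. The same holds if $u_S=0$, since $p_{1S}\neq0$ then forces some $u_{1T_a}$ to be nonzero. Apply Lemma~\ref{lem:descent}(a) and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:corner}]
For $0\leq s\leq c$, obtain $M_s$ by subtracting $s$ times row $1$ from row $2$. Apply the same operation to the subspaces $C_k$ and to the vectors in $\mathcal{F}$.

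\textbf{Step 1: positivity persists.} By Lemma~\ref{lem:corner}, the constant $\alpha$ in Lemma~\ref{lem:facts}(a) is at least $c$ for each twisted ratio $p_{2S}/p_{1S}$. The change \eqref{eq:change} only replaces $\alpha$ by $\alpha-s$. So the vectors in $\mathcal{F}$ remain positive for $s\leq c$. Moreover, for $s<c$, each coordinate either is always zero or has constant order and degree.

\textbf{Step 2: interlacing persists.} Let $s$ range over $[0,c)$, and let $p\in\mathcal{F}$ have dimension $k$ with $0<k<n$. Its subspace lies between subspaces of dimensions $k-1$ and $k+1$ represented by some $u,w\in\mathcal{F}$. The row operation is constant in $t$ and invertible, so the greatest common divisor of the coordinates of $p$ does not depend on $s$. Divide by it.

Consider nonzero coordinates $p_{Sa}$ and $p_{Sb}$, where $S$ is now any $(k-1)$-subset of $[n]$. By Step 1, the same case of Lemma~\ref{lem:collision} applies for all $s$. In case (a), interlacing persists by Lemma~\ref{lem:facts}(d). In case (b), the ratio is a monomial of constant exponent, so interlacing persists again. This handles the subspaces $C_k$ and all pairs of minors differing in a row.

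For minors differing in a column, fix an independent set $I$ of rows. By Step 1, independence does not depend on $s$. If $|I|=r$, these rows span the row space, which does not depend on $s$. The ratios of their minors are then constant in $s$. If $|I|<r$, choose independent sets $I^-\subseteq I\subseteq I^+$ of sizes $|I|-1$ and $|I|+1$. The minors in rows $I$ form a primitive vector by Remark~\ref{rmk:halflines}. So the preceding argument applies to the columns $I^-,I,I^+$ of $M_s^*$.

By Lemma~\ref{lem:facts}(c), the matrix $M'=M_c$ has interlacing minors, and its column space is extendable. It has the same row space as $M$, so it has no zero column, and the column space of $(M')^*$ is extendable. Its size is smaller, since its coefficients are nonnegative, none has increased, and the corner has vanished.

\textbf{Step 3: row $2$ of $M'$ is nonzero.} Let $\ell'(2)$ be the first nonzero column in row $2$ of its unfolding. We claim that $\ell'(2)\leq m+1$. If not, then $\ord M'_{2,1}\geq2$, and $\ord M'_{2,j}\geq1$ for all $j\in[m]$. Since $M_{1,1}\preceq M'_{2,1}$, we get $M'_{2,1}=0$. Choose $j$ with $M'_{2,j}\neq0$. The twisted minor $M_{1,1}(-t)M'_{2,j}(-t)$ lies in $\cP$, so $\ord M'_{2,j}$ is even, and hence at least $2$. Then $M_{1,j}\preceq M'_{2,j}$ gives $\ord M_{1,j}\geq1$. Thus $M_{2,j}=M'_{2,j}+cM_{1,j}$ is nonzero and vanishes at $0$. This contradicts $M_{2,j}\preceq M_{2,1}$.

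Therefore $\ell(1)<\ell'(2)\leq m+1<\ell(3)+m$. By Lemma~\ref{lem:support}(b), $\ell'(2)\leq\ell(3)$. By Lemma~\ref{lem:support}(c), $M'$ has staircase support, so it is admissible.

\textbf{Step 4: row $2$ of $M'$ is zero.} Deleting it leaves a matrix with interlacing minors, staircase support, and the same row space. We must show that its column space is extendable. Rotate so that the zero row is row $n$, and let $\pi\colon\K^n\to\K^{n-1}$ forget the last coordinate. Write $C_k$ for the chain obtained in Step 2, and $e_i$ for the standard basis vectors. Let $h$ be minimal with $e_n\in C_h$, so that $h>r$.

For $r\leq k<h$, a Pl\"ucker vector of $\pi(C_k)$ is obtained from one of $C_k$ by keeping the coordinates with $n\notin I$. Hence $\pi(C_k)$ is interlacing. It remains to show that $Z=\pi(C_{h-1})$ is extendable.

Since $C_h=Z\oplus\K e_n$, the Pl\"ucker coordinates of $Z$ are also proportional to those of $C_h$. Take two nonzero coordinates of $Z$ differing in one index. Their ratio has no nonzero root or pole, and it is positive on both half-lines. It is thus a monomial of even exponent, and by interlacing it is constant. Any two bases of a matroid are joined by single exchanges, so $Z$ has a constant nonnegative Pl\"ucker vector.

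Now adjoin to $Z$ the first $e_i$ that it does not contain. Every nonzero Pl\"ucker coordinate of $Z$ involves all of $1,\ldots,i-1$. So the nonzero coordinates of the larger subspace are again constants of a single sign. Repeating this step gives a chain up to $\K^{n-1}$, and constant nonnegative vectors are interlacing.
\end{proof}

\subsection{The Proof of Proposition~\ref{prp:band}}

The case $d=0$ is clear, so assume $d\geq1$. There is no corner to eliminate. Instead we split off a bidiagonal factor at a root of the determinant, and then shrink that factor to the identity. Throughout this section we assume the hypothesis of the proposition on matrices of smaller size. All $d$-banded $n\times n$ matrices have the same size, so the next two lemmas apply to each of them that has interlacing minors.

\begin{lem}\label{lem:cofactors}
Suppose $M$ is $d$-banded with interlacing minors. Then $\det M$ has a root $t_0$ with $\eps_nt_0<0$, and every minor of $M$ of size $n-1$ is positive at $t_0$.
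\end{lem}

\begin{proof}
The determinant has lowest term $\prod_ix_{i,i}$ and highest term $\pm t^d\prod_ix_{i,i+d}$, so such a root exists. By Remark~\ref{rmk:halflines}, every nonzero minor of size $n-1$ is positive at $t_0$. Since $\adj M$ is nonsingular, it follows that $\adj M(t_0)$ has no zero row or column. This matrix has rank one, so it has no zero entry.
\end{proof}

A \textit{window set} is a set $I=\{i_1<\cdots<i_k\}\subseteq\Z$ with $i_k<i_1+n$. We extend its indexing by $i_{a+k}=i_a+n$. For window sets $I$ and $J$ of equal size, $\Delta_{I,J}$ is a twisted minor of a rotation of $M$. Replacing $J$ by $\{j_2,\ldots,j_{k+1}\}$ divides it by $t$. So every coefficient of a twisted minor is the constant term of some $\Delta_{I,J}$. Call a pair of index sets \textit{allowed} if $i_a\leq j_a\leq i_a+d$ for all $a$.

The following lemma is a periodic version of a known property of strictly banded TN matrices; see \cite{dBP}.

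\begin{lem}\label{lem:full}
Let $I$ and $J$ be window sets of size $k$.
\begin{enumerate}
\item[(a)] If $\widehat M$ is supported in $0\leq j-i\leq d$ and $\Delta_{I,J}$ has a nonzero constant term, then $(I,J)$ is allowed.
\item[(b)] If $M$ is $d$-banded with interlacing minors and $(I,J)$ is allowed, then $\Delta_{I,J}$ has a nonzero constant term.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A nonzero term in the expansion gives a bijection $\sigma$ of $\Z$ such that $\sigma(a+k)=\sigma(a)+k$, $\sum_{a=1}^k(\sigma(a)-a)=0$, and $i_a\leq j_{\sigma(a)}\leq i_a+d$. For each $a$, the distinct integers $\sigma(a),\ldots,\sigma(a+k-1)$ have the same sum as $a,\ldots,a+k-1$. So $\sigma(b)\leq a$ for some $b\geq a$, and then $j_a\geq j_{\sigma(b)}\geq i_b\geq i_a$. The upper bound is symmetric.

(b) For $k=n$, this follows from the lowest and highest terms of the determinant. Let $k<n$. We first show that $\Delta_{I,J}\neq0$ for every allowed pair. For $k=n-1$ this is Lemma~\ref{lem:cofactors}, so suppose $k\leq n-2$.

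Deleting one row of $M$ leaves an admissible matrix of smaller size, which is TN. Hence a minor of $\widehat M$ is nonnegative whenever its rows meet at most $n-1$ residue classes modulo $n$. We claim that $\det\widehat M[A,B]>0$ if $(A,B)$ is an allowed pair of finite sets and $A$ meets at most $n-2$ classes.

We use induction on $|A|$. Let $a$ and $b$ be the least elements of $A$ and $B$, and let $\delta>0$ be the minor obtained by removing them. If $b=a$ or $b=a+d$, our minor equals $x_{a,b}\,\delta$. Otherwise, adjoin row $b-d$ and column $a$. The enlarged minor is nonnegative, and expansion along its first row shows that it equals
\[x_{b-d,a}\det\widehat M[A,B]-x_{b-d,b}\,x_{a,a}\,\delta.\]
The claim follows. If $\Delta_{I,J}$ were zero, finitely many of the rows $i_a$ of $\widehat M$ would be dependent on the columns $j_b$, where $a,b\in\Z$. This contradicts the claim for $A=\{i_{-L},\ldots,i_L\}$ and $B=\{j_{-L},\ldots,j_L\}$ with $L$ large.

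Next, the constant terms of $\Delta_{I,I}$ and $\Delta_{I,I+d}$ are $\prod_{i\in I}x_{i,i}$ and $\prod_{i\in I}x_{i,i+d}$. Since $k<n$, we can pass from $I$ to $J$ to $I+d$ through window sets, increasing one element by $1$ at each step. Indeed, if an element which is short of its target is blocked by the next element, then that one is also short of its target, and not all elements are blocked. Every set along the way is allowed, so its minor is nonzero. By interlacing, order and degree weakly decrease at each step. Hence $\ord\Delta_{I,J}\leq0\leq\deg\Delta_{I,J}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:band}]
Take $t_0$ as in Lemma~\ref{lem:cofactors}. Let $z_i>0$ be the value at $t_0$ of the minor omitting row $i$ and column $1$. The row vector $\kappa=((-1)^iz_i)$ annihilates $M(t_0)$. Define
\[B=\sum_{i<n}\frac{z_{i+1}}{z_i}E_{i,i+1}+\frac{z_1\,t}{z_n|t_0|}E_{n,1},\qquad W_s=\mathrm{Id}+sB,\]
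where the $E_{i,j}$ are matrix units. For $s\geq0$, the matrix $W_s$ is a \textit{whirl} in the sense of \cite{LP}. Its unfolding is nonnegative and bidiagonal, so it is TN.

We have $\det W_s=1-s^nt/t_0$, and $\kappa$ spans the left kernel of $W_1(t_0)$. Hence $\adj(W_1)M$ vanishes at $t_0$, so $M_0=W_1^{-1}M$ has entries in $R$. Comparing the outermost diagonals in $\widehat M=\widehat W_1\widehat M_0$ shows that $\widehat M_0$ is supported in $0\leq j-i\leq d-1$, with positive entries on both outer diagonals.

Put $M_s=W_sM_0$, so that $M_1=M$. Let $\Sigma$ be the set of $s\in(0,1]$ for which $M_s$ has interlacing minors. It contains $1$, and it is closed in $(0,1]$ by Lemma~\ref{lem:facts}(c). We show that it is open.

Fix $s\in\Sigma$. By Lemma~\ref{lem:support}(a), $M_s$ is $d$-banded. By Lemma~\ref{lem:full}, the same coefficients of the same minors are nonzero for all nearby parameters. The twisted determinant lies in $\cP$ for every parameter, since passing from $M$ to $M_s$ only moves the root $t_0$ to $t_0/s^n$.

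Let $D_{Sa,J}$ be a nonzero minor of $M_s$ of size less than $n$, and let $b\notin Sa$. Since $M_s$ is nonsingular, there are column sets $J^-\subseteq J\subseteq J^+$ with $D_{S,J^-}\neq0$ and $D_{Sab,J^+}\neq0$. By Remark~\ref{rmk:halflines} and Lemma~\ref{lem:collision}(a), the minors $D_{Sa,J}$ and $D_{Sb,J}$ have no common nonzero root. If the second is zero, the first is therefore a monomial. Otherwise their nonzero roots are simple and alternate strictly. The same holds for minors differing in a column. These properties survive a small real perturbation with fixed orders and degrees, so $\Sigma$ is open.

Thus $\Sigma=(0,1]$. Letting $s\to0$ shows that $M_0$ has interlacing minors. It is nonsingular and, by Lemma~\ref{lem:support}(a), $(d-1)$-banded. So it is admissible of smaller size, and hence TN. Therefore $M=W_1M_0$ is TN.
\end{proof}

\subsection{The Proof of Proposition~\ref{prp:nec}}\label{sec:necessity}

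\begin{proof}[Proof of Proposition~\ref{prp:nec}]
Each factor in Theorem~\ref{thm:LP} has twisted determinant $t^e(\alpha+\beta t)$ with $\alpha,\beta\geq0$. Applying that theorem to the square submatrices of $M$ shows that every $\Delta_{I,J}$ lies in $\cP$.

Two $k\times k$ minors differing in a row are maximal minors of a TN submatrix $Q$ of shape $(k+1)\times k$. We may assume that $Q$ has rank $k$. Its rows are dependent, so it has a special corner unless it has a zero row. Each elimination reduces the size. By Theorem~\ref{thm:elim}, finitely many eliminations therefore turn $Q$ into a TN matrix with a zero row. That matrix has only one nonzero maximal minor, so its vector of maximal minors is interlacing.

We check that undoing an elimination preserves this property. By Remark~\ref{rmk:sym}, we may work in standard position. Let $q_i$ be the twisted minor omitting row $i$, so that $q_j\preceq q_i$ for $i\leq j$. Adding $c$ times row $1$ to row $2$ replaces $q_1$ by $q_1+cq_2$ and fixes the other $q_i$. If $q_2=0$, nothing changes. Otherwise, Lemma~\ref{lem:facts}(a) gives $q_1+cq_2\in\cP$ and $q_j\preceq q_1+cq_2$ for all $j\geq2$.

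The same argument for $M^*$ shows that $M$ has interlacing minors. In particular, the column space of any TN matrix is interlacing. Staircase support follows from Lemma~\ref{lem:support}(c).

For an interval $[a,b]\subseteq\Z$, let $V_{[a,b]}(M)$ be the common kernel of the folded relations among rows $a,\ldots,b$ of $\widehat M$. It remains to show that this is the column space of a TN matrix. We use induction on $n$ plus the size of $M$.

\textbf{Case I:} The interval has at most $n$ elements. After a rotation, it is $[1,b]$ with $b\leq n$. Let $Y$ be the finite TN matrix formed by the nonzero columns in these rows of $\widehat M$. The relations fold to constant vectors, and $V_{[1,b]}(M)$ is the column space of the constant block-diagonal matrix $Y\oplus\mathrm{Id}_{n-b}$, which is TN.

\textbf{Case II:} The interval is longer, and $M$ has a zero row. Write $M=EM'$, where $E$ inserts that row. The interval contains a copy of the zero row, which is a relation by itself. Its other rows form an interval $[a',b']$ of rows of $\widehat{M'}$. Then $V_{[a,b]}(M)=E\,V_{[a',b']}(M')$, and $E$ is TN.

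\textbf{Case III:} $M$ has no zero row. If $\ell$ is strictly increasing, there are no relations and the subspace is $\K^n$. Otherwise, put a special corner in standard position. Write $M=FM'$, where $M'$ is TN by Theorem~\ref{thm:elim} and $F$ adds $c$ times row $1$ to row $2$.

If $a\equiv2\pmod n$, then $\ell(a)<\ell(i)$ for all $i>a$. No relation then begins in row $a$, so we may replace $a$ by $a+1$. Once $a\not\equiv2\pmod n$, the elimination acts invertibly on rows $a,\ldots,b$ without involving any other row. Hence $V_{[a,b]}(M)=F\,V_{[a,b]}(M')$, and $F$ is TN.
\end{proof}

\section{Fully Interlacing Polynomials}\label{sec:apps}

We close with the two smallest shapes not covered by the classical theorems. For $2\times2$ matrices, Theorem~\ref{thm:square} adds a single condition to the necessary ones in \cite[Corollary~4.6]{Ang}.

\begin{cor}\label{cor:two}
A $2\times2$ matrix $M$ with nonzero entries is TN if and only if
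\[M_{1,2}\preceq M_{1,1}\preceq M_{2,1},\qquad M_{1,2}\preceq M_{2,2}\preceq M_{2,1},\qquad\det M(-t)\in\cP.\]
\end{cor}

\begin{ex}
The entries of
\[M=\begin{bmatrix}1+t&2+t\\2+4t&5+5t\end{bmatrix}\]
interlace as required, and $\det M(-t)=1+t^2$ has nonnegative coefficients. Its roots are not real, so $M$ is not TN.

Nevertheless, $M$ sends TN columns to TN columns. Suppose $p\preceq q$ with $p\neq0$, and let $(P,Q)^\top=M(p,q)^\top$ and $\phi=q/p$. For $t$ in the upper half-plane,
\[\frac{\operatorname{Im}(Q\overline P)}{|p|^2}=\bigl(2+6\operatorname{Re}\phi+5|\phi|^2\bigr)\operatorname{Im}t+\bigl(1+|t|^2\bigr)\operatorname{Im}\phi>0.\]
Since $P$ and $Q$ have nonnegative coefficients, it follows that $P\preceq Q$. The case $p=0$ is immediate. Athanasiadis and Wagner \cite[Section~4]{AW} asked whether a matrix preserving fully interlacing sequences must itself be fully interlacing. For sequences of polynomials, this example shows that the answer is no.
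\end{ex}

For a column of $n$ nonzero polynomials, Theorem~\ref{thm:main} says that full interlacing amounts to pairwise interlacing together with interlacing of $n-2$ further subspaces. When $n=3$, this reads as follows.

\begin{cor}\label{cor:three}
Let $p_1,p_2,p_3$ be nonzero polynomials. Write the first linear dependence in the sequence $p_1,p_2,p_3,tp_1,tp_2,\ldots$ as
\[q_1(-t)\,p_1(t)-q_2(-t)\,p_2(t)+q_3(-t)\,p_3(t)=0.\]
Then $(p_1,p_2,p_3)^\top$ is TN if and only if, after possibly negating all the $q_i$, we have $p_i\preceq p_j$ and $q_j\preceq q_i$ for all $i<j$.
\end{cor}

\begin{proof}
The $q_i$ have no common nonzero root, since dividing it out would give an earlier dependence. So $q_3,q_2,q_1$ are the twisted coordinates of a primitive Pl\"ucker vector of the only two-dimensional subspace $V_N$.
\end{proof}

\begin{ex}
Let $p_1=\tau+t$, $p_2=(2+t)(4+t)$, and $p_3=(1+t)(3+t)$, with $2<\tau<3$. These interlace pairwise, and it is observed in \cite{AW} that they are not fully interlacing for $\tau<5/2$. Here
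\[q_1=(14-5\tau)+(2\tau-5)t,\qquad q_2=(\tau-1)(3-\tau),\qquad q_3=(\tau-2)(4-\tau).\]
By Corollary~\ref{cor:three}, the triple is fully interlacing exactly when $5/2\leq\tau\leq14/5$.
\end{ex}

\begin{rmk}
The proof of Theorem~\ref{thm:main} shows that a pairwise interlacing column with nonzero entries is TN exactly when the line it spans belongs to a complete flag of interlacing subspaces. This parallels the situation for real flag varieties. There, nonnegativity of Pl\"ucker coordinates agrees with Lusztig's total nonnegativity for complete flags, but not for all partial flags \cite{BK}.
\end{rmk}

The alternation of half-lines in our proof follows the two-coloring of the Dynkin diagram of type $A$. Every finite Dynkin diagram has such a coloring, which suggests the following question.

\begin{qstn}
Let $G$ be a split real simple group. Are the totally nonnegative polynomial loops in $G$ characterized, up to a condition on supports, by interlacing of their generalized minors?
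\end{qstn}

\end{document}
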